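\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{itemsep=0pt,label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Non-abelian cohomology of random 2-complexes via zero patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

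\begin{abstract}
We show that the fundamental group of the Linial--Meshulam random complex on $n$ vertices loses all its non-trivial representations of degree up to $(\ln n)^{3/2-o(1)}$, over all fields at once, and all its non-trivial finite quotients of order up to $\exp(c\ln^3n)$, at the exact moment when its last edge is covered by a triangle. The proof combines a count of zero patterns of integer polynomials with an expansion argument that does not depend on the group of coefficients.
\end{abstract}

\section{Introduction}

The Linial--Meshulam complex $Y_p$ is obtained from the complete graph on $n$ vertices by filling each triangle independently with probability $p$. It is the two-dimensional counterpart of the Erd\H os--R\'enyi graph, and a basic model both in random topology and in the theory of high-dimensional expanders. Its fundamental group is a natural random group: with high probability it is non-trivial and hyperbolic if $p\leq n^{-1/2-\varepsilon}$, and trivial if $p\geq n^{-1/2+\varepsilon}$~\cite{BHK}.

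Much of the work on this model concerns the time at which $\pi_1(Y_p)$ stops having non-trivial homomorphisms to a given group $G$, that is, the vanishing of $H^1(Y_p;G)$. There is an obvious obstruction: as long as some edge lies in no triangle, $\pi_1(Y_p)$ maps onto $\bbZ$. The last such edge disappears at a time $\tau\sim 2\ln n/n$. Linial and Meshulam~\cite{LM} proved that $2\ln n/n$ is the threshold for $G=\bbZ/2\bbZ$, Meshulam and Wallach~\cite{MW} treated every fixed finite abelian group, and Kahle and Pittel~\cite{KP} described the critical window.

The problem is harder when one asks for many groups $G$ simultaneously, since the failure probabilities can no longer be summed. For the family of all abelian groups it amounts to the vanishing of $H_1(Y_p;\bbZ)$. Hoffman, Kahle and Paquette~\cite{HKP1} found the order of magnitude of this threshold, and {\L}uczak and Peled~\cite{LP} proved that the integral homology vanishes exactly at time $\tau$. Kazhdan's property (T) appears at the same time~\cite{HKP2}.

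For families of non-abelian groups, the best result that we know of is due to Meshulam~\cite{Mes}: for fixed $b>0$ and $p=(6+7b)\ln n/n$, with high probability $\pi_1(Y_p)$ has no non-trivial quotient of order at most $n^b$. This leaves two questions open. Does the threshold really depend on $b$? And what happens for infinite families, such as the groups $\PSL_2(\mathbb F_q)$, or all matrix groups of a given degree?

We answer both questions: in each case, uncovered edges are the only obstruction. The coupling of the complexes $Y_p$ and the time $\tau$ are defined in Section~\ref{s:complexes}.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, with probability tending to $1$ as $n\to\infty$, the following two statements hold.
\begin{enumerate}
\item The group $\pi_1(Y_\tau)$ has no non-trivial finite quotient of order at most $\exp(c\ln^3n)$.
\item For every field $F$ and every $k$ such that $k^2\ln\ln n\leq c\ln^3n$, every homomorphism $\pi_1(Y_\tau)\to\PGL_k(F)$ is trivial.
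\end{enumerate}
\end{theorem}

The time $\tau$ cannot be lowered, see Remark~\ref{rem:tight}. Part (b) puts no restriction on the size or the characteristic of the field, and its case $k=2$, $F=\bbC$ already contains the theorem of {\L}uczak and Peled. In topological terms we obtain the following.

\begin{corollary}\label{cor:main}
With probability tending to $1$, the complex $Y_\tau$ has no connected cover of degree $m\geq2$ with $m\ln m\leq c\ln^3n$, and $H^1(Y_\tau;\GL_k(R))$ is trivial for every commutative ring $R$ and every $k$ with $(k+1)^2\ln\ln n\leq c\ln^3n$.
\end{corollary}

The bounds keep improving after time $\tau$. A union bound over all $G$-valued cochains costs $\ln|G|$ per edge, so it stops at groups of order $\exp(O(np))$. We replace the exponent by its cube.

\begin{theorem}\label{thm:dense}
There is a constant $c>0$ such that the following holds. Let $p=p(n)$ and $d=np$, and assume that $d-2\ln n\to\infty$. With probability tending to $1$, the group $\pi_1(Y_p)$ has no non-trivial finite quotient of order at most $\exp(cd^3)$, and no non-trivial homomorphism to $\PGL_k(F)$ for any field $F$ and any $k$ with $k^2\ln d\leq cd^3$.
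\end{theorem}

For Gromov's density model of random groups, representations of fixed degree over arbitrary fields were studied by Kozma and Lubotzky~\cite{KL}, using effective elimination theory. In their setting the number of generators is fixed and the number of relations is exponentially large. Here the two numbers differ only by a factor of order $\ln n$, and the main point is to locate the threshold exactly.

Like the proof in~\cite{LP}, ours has a global step and a local step. In the global step, we use half of the triangles to express the holonomy around most triples of vertices in terms of only $O(n^2/d^2)$ group elements. This leaves so few possibilities that the other half of the triangles rules out every cocycle that is far from trivial. In the local step, we show that a cocycle which is close to trivial, with values in any group, comes from uncovered edges.

\paragraph*{AI use statement}
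This paper was written by an AI system.

\section{Definitions}

\subsection{Random complexes and links}\label{s:complexes}

Let $\cT$ be the set of $3$-element subsets of $[n]=\{1,\ldots,n\}$, which we call \emph{triples}. All our complexes have vertex set $[n]$ and contain all $\binom n2$ edges, so we identify a complex $Y$ with a subset of $\cT$, whose elements are the \emph{triangles} of $Y$. The \emph{degree} $\deg(xy)$ of an edge is the number of triangles that contain it. An edge of degree $0$ is \emph{uncovered}.

Let $(U_t)_{t\in\cT}$ be independent uniform variables on $[0,1]$, and set
\[
Y_p=\{t\in\cT: U_t\leq p\},\qquad \tau=\min\{p: Y_p\text{ has no uncovered edge}\}.
\]
We write w.h.p.\ for ``with probability tending to $1$ as $n\to\infty$'', and we always assume that $n$ is large enough. For fixed $x\in\mathbb R$ and $p=(2\ln n+x)/n$, the number of uncovered edges of $Y_p$ converges in law to a Poisson variable of mean $e^{-x}/2$, see~\cite{KP}. Hence
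\begin{equation}\label{eq:tau}
\bbP(n\tau-2\ln n\leq x)\longrightarrow\exp(-e^{-x}/2).
\end{equation}

The \emph{link} of a vertex $v$ in $Y$ is the graph on $[n]\setminus\{v\}$ in which $xy$ is an edge if $vxy\in Y$. For $S\subseteq[n]\setminus\{v\}$, we denote by $e_v(S)$ the number of edges of the link with both ends in $S$, and by $\partial_v(S)$ the number of those with exactly one end in $S$. We also set
\[
\vol_v(S)=\sum_{x\in S}\deg(vx)=2e_v(S)+\partial_v(S).
\]

\subsection{Cocycles}\label{s:cocycles}

Let $G$ be a group. A \emph{cochain} assigns to each ordered pair of distinct vertices an element $\phi(xy)\in G$, with $\phi(yx)=\phi(xy)^{-1}$. Its \emph{support} is the set of edges on which it differs from $1$. If $P$ is a walk, $\phi(P)$ denotes the ordered product of the values of $\phi$ along $P$. A triple $xyz$ is \emph{flat} if
\[
\phi(xy)\phi(yz)\phi(zx)=1,
\]
and \emph{curved} otherwise. This does not depend on the order of the three vertices. A \emph{cocycle on $Y$} is a cochain for which all the triangles of $Y$ are flat.

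Two cochains $\phi,\psi$ are \emph{equivalent} if $\psi(xy)=h(x)^{-1}\phi(xy)h(y)$ for some $h:[n]\to G$. Equivalent cochains have the same curved triples, and $H^1(Y;G)$ is the set of equivalence classes of cocycles. Given a vertex $o$, the choice $h(o)=1$ and $h(x)=\phi(xo)$ gives
\begin{equation}\label{eq:gauge}
\psi(ox)=1,\qquad\psi(xy)=\phi(ox)\phi(xy)\phi(yo)\qquad(x,y\neq o).
\end{equation}
The edges at $o$ form a spanning tree. By the usual presentation of the fundamental group, homomorphisms $\pi_1(Y,o)\to G$ are therefore in bijection with cocycles on $Y$ that equal $1$ on these edges. The homomorphism is trivial if and only if its cocycle has no curved triple.

\subsection{Small groups}

Let $c>0$ and $d\geq3$. We say that a group is \emph{$(c,d)$-small} if it is either
\begin{itemize}
\item a finite simple group, possibly abelian, of order at most $\exp(cd^3)$; or
\item a group $\PGL_k(F)$, where $F$ is a field and $k^2\ln d\leq cd^3$.
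\end{itemize}
As in~\cite{Mes}, we restrict to simple groups because there are few of them. We use one consequence of the classification: up to isomorphism there are at most two finite simple groups of each order~\cite{KLST}.

\section{Strategy of proof}

We sort cocycles according to their number of curved triples. A fixed cochain with more than $\varepsilon n^3$ curved triples is a cocycle on $Y_{d/n}$ with probability at most $\exp(-\varepsilon n^2d)$. There are far too many cochains with values in small groups to sum this bound, but we will show that the conclusion it suggests is correct.

\begin{proposition}\label{prop:global}
For every $\varepsilon\in(0,1)$ there is $c>0$ such that the following holds. If $\ln n\leq d\leq n^{2/3}$, then w.h.p.\ every cocycle on $Y_{d/n}$ with values in a $(c,d)$-small group has at most $\varepsilon n^3$ curved triples.
\end{proposition}

This is proved in Section~\ref{s:global}. It says nothing about the exact threshold, which is determined by cocycles with few curved triples. To study those, we work slightly before time $\tau$, at
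\[
p_0=\frac{1.9\ln n}{n}.
\]

\begin{proposition}\label{prop:local}
There is $\varepsilon\in(0,1)$ such that w.h.p.\ the following holds, for every complex $Y\supseteq Y_{p_0}$ and every group $G$. Every $G$-valued cocycle on $Y$ with at most $\varepsilon n^3$ curved triples is equivalent to a cocycle supported on the uncovered edges of $Y$.
\end{proposition}

This is proved in Section~\ref{s:local}, at the end of which we deduce the results of the introduction.

\begin{remark}\label{rem:tight}
If $p<\tau$, the $\bbZ$-valued cochain equal to a generator on one uncovered edge, and to zero elsewhere, is a cocycle on $Y_p$ with a curved triple. So $\pi_1(Y_p)$ maps onto $\bbZ$, and both conclusions of Theorem~\ref{thm:main} fail. If $p\geq\tau$, then $\pi_1(Y_p)$ is a quotient of $\pi_1(Y_\tau)$. Thus w.h.p.\ $\tau$ is exactly the hitting time of each of the two properties. By~\eqref{eq:tau}, for $p=(2\ln n+x)/n$ each of them holds with probability tending to $\exp(-e^{-x}/2)$.

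On the other hand, we do not claim that the bounds on the order and on the degree are optimal. In particular, we do not decide whether $\pi_1(Y_\tau)$ has any non-trivial finite quotient.
\end{remark}

\section{Cocycles with many curved triples}\label{s:global}

In this section $\varepsilon\in(0,1)$ is fixed, $\ln n\leq d\leq n^{2/3}$, and $q=d/(2n)$.

\subsection{Reducing the number of unknowns}

We begin with a standard fact about graphs.

\begin{lemma}\label{lem:paths}
Consider a graph on $10a$ vertices in which any two disjoint sets of $a$ vertices are joined by an edge. It has a connected induced subgraph with more than $9a$ vertices and diameter at most $2\log_2a+3$.
\end{lemma}

\begin{proof}
Let $N(S)$ be the set of vertices outside $S$ that have a neighbour in $S$. Let $X$ be a largest set, possibly empty, such that $|X|\leq2a$ and $|N(X)|\leq|X|$. At least $6a$ vertices lie outside $X\cup N(X)$, and none of them is adjacent to $X$, so $|X|<a$.

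Let $S$ be disjoint from $X$, with $1\leq|S|\leq a$. By maximality, $|N(X\cup S)|>|X|+|S|$, and therefore $|N(S)\setminus X|>|S|$. So once $X$ is removed, balls at least double at each step as long as they have at most $a$ vertices. Every ball of radius $\lceil\log_2a\rceil$ then has at least $a$ vertices. Two such balls intersect or are joined by an edge, which gives the bound on the diameter.
\end{proof}

Paths in links were used in~\cite{BHK} to contract loops. We use them to move loops into a small set of vertices.

\begin{lemma}\label{lem:words}
There is $C=C(\varepsilon)\geq1$ such that w.h.p.\ the complex $Y_q$ has the following property. There are an integer $r$ with $n^2/d^2\leq r\leq Cn^2/d^2$, a set $\cT'\subseteq\cT$ with $|\cT\setminus\cT'|\leq\varepsilon n^3/2$, and words $(w_t)_{t\in\cT'}$ of length at most $20\ln n$ in the free group of rank $r$, such that for every group $G$ and every $G$-valued cocycle $\phi$ on $Y_q$ there is $g\in G^r$ with
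\begin{equation}\label{eq:words}
\{t\in\cT':t\text{ is curved for }\phi\}=\{t\in\cT':w_t(g)\neq1\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $K\geq15$ such that $e^{-8K}\leq\varepsilon/4$, and let $a=\lceil K/q\rceil$. Then $a\geq n^{1/3}$ and $a=o(n)$. Fix a set $B$ of $10a$ vertices, and let $r=\binom{10a}2$ be the number of edges inside $B$. Since $2Kn/d\leq a\leq4Kn/d$, the bounds on $r$ hold with $C=800K^2$.

First reveal the triangles with exactly two vertices in $B$. For $z\notin B$, the link of $z$ induces on $B$ a random graph with edge probability $q$. It violates the assumption of Lemma~\ref{lem:paths} with probability at most
\[
4^{10a}(1-q)^{a^2}\leq e^{14a-Ka}\leq e^{-a}=o(1/n).
\]
So w.h.p., for every $z\notin B$, we can choose a set $B_z\subseteq B$ with more than $9a$ elements, a vertex $o_z\in B_z$, and for each $u\in B_z$ a path $P_{z,u}$ from $o_z$ to $u$ in the link of $z$, contained in $B$ and of length at most $2\log_2a+3$.

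Next reveal the triangles with exactly one vertex in $B$. Call a pair $\{x,y\}\subseteq[n]\setminus B$ \emph{good} if $xyu\in Y_q$ for some $u\in B_x\cap B_y$. Given the first step, the pairs fail to be good independently, each with probability at most $(1-q)^{8a}\leq\varepsilon/4$. By Chebyshev's inequality, w.h.p.\ at most $\varepsilon n^2/4$ pairs fail. Let $\cT'$ be the set of triples disjoint from $B$ whose three pairs are good. Then
\[
|\cT\setminus\cT'|\leq\varepsilon n^3/4+5an^2\leq\varepsilon n^3/2.
\]

For each good pair choose a vertex $u$ as above, and let $Q_{xy}$ be the walk $P_{x,u}$ followed by the reverse of $P_{y,u}$. It goes from $o_x$ to $o_y$ inside $B$. Let $\phi$ be a cocycle on $Y_q$. If $uu'$ is an edge of the link of $z$, then $\phi(zu')=\phi(zu)\phi(uu')$. By induction, $\phi(zu)=\phi(zo_z)\phi(P_{z,u})$ for $u\in B_z$. For a good pair this gives
\[
\phi(xy)=\phi(xu)\phi(yu)^{-1}=\phi(xo_x)\,\phi(Q_{xy})\,\phi(yo_y)^{-1}.
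\]
Hence, for $t=xyz\in\cT'$, the product $\phi(xy)\phi(yz)\phi(zx)$ is conjugate to $\phi(Q_{xy}Q_{yz}Q_{zx})$.

Orient the $r$ edges inside $B$ and view them as free generators. Let $w_t$ be the word read along the closed walk $Q_{xy}Q_{yz}Q_{zx}$. It does not depend on $\phi$, and its length is at most $6(2\log_2a+3)\leq20\ln n$. Then~\eqref{eq:words} holds with $g$ the list of values of $\phi$ on these $r$ edges.
\end{proof}

\subsection{Counting zero patterns}

Let $f_1,\ldots,f_N\in\bbZ[X_1,\ldots,X_s]$. A \emph{pattern} is a set of the form $\{i:f_i(\xi)\neq0\}$, where $F$ is any field and $\xi\in F^s$. For a single field, patterns were counted by R\'onyai, Babai and Ganapathy~\cite{RBG}, and Nelson~\cite{Nel} extended their argument to all fields at once. The next lemma is a version of Nelson's bound, and we include its short proof.

\begin{lemma}\label{lem:patterns}
Assume that each $f_i$ has degree at most $L$, and that the absolute values of its coefficients sum to at most $A$, where $A\geq1$. Then the number of patterns is at most
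\[
\binom{NL+s}{s}(1+N\log_2A).
\]
\end{lemma}

\begin{proof}
List the patterns as $I_1,\ldots,I_J$ by weakly decreasing size, and let $\xi_j$ be a point that realizes $I_j$. Set $h_j=\prod_{i\in I_j}f_i$. Then $h_j(\xi_j)\neq0$. If $j'<j$, then $I_{j'}\not\subseteq I_j$, so $h_{j'}(\xi_j)=0$. Hence the groups $\Lambda_j=\bbZ h_1+\cdots+\bbZ h_j$, with $\Lambda_0=0$, form a strictly increasing chain.

View each $h_j$ as its vector of coefficients in $\bbZ^D$, where $D=\binom{NL+s}s$. Its Euclidean norm is at most $A^N$. Let $V_j$ be the covolume of $\Lambda_j$ in its real span, with $V_0=1$. We have $V_j\geq1$, because $V_j^2$ is a non-zero Gram determinant of integer vectors. The rank increases at most $D$ times along the chain, and at such a step $V_j\leq A^NV_{j-1}$. At any other step $\Lambda_{j-1}$ has index at least $2$ in $\Lambda_j$, so $V_j\leq V_{j-1}/2$. Therefore $1\leq V_J\leq A^{ND}2^{-(J-D)}$, which is the claim.
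\end{proof}

\begin{lemma}\label{lem:traces}
Let $C$, $r$, $\cT'$ and $(w_t)$ be as in Lemma~\ref{lem:words}, and let $c=\varepsilon/(220C)$. Let $Z\subseteq\cT'$ have at most $n^2d$ elements. As $G$ ranges over the $(c,d)$-small groups and $g$ over $G^r$, the set $\{t\in Z:w_t(g)\neq1\}$ takes at most $\exp(\varepsilon n^2d/20)$ values.
\end{lemma}

\begin{proof}
For finite simple groups, the number of pairs $(G,g)$ is at most
\[
2\exp\big((r+1)cd^3\big)\leq2\exp(2Ccn^2d).
\]

Now fix $k$ with $k^2\ln d\leq cd^3$. In particular $k\leq n$. Given $g\in\PGL_k(F)^r$, lift each $g_i$ to an invertible matrix, and record the entries of this matrix and of its inverse. This is a point of $F^s$, with $s=2rk^2$. Let $L=\lfloor20\ln n\rfloor\leq20d$. Evaluating $w_t$ on the lifts gives a matrix whose entries are integer polynomials in the $s$ coordinates. These polynomials do not depend on $F$, and each is a sum of at most $k^L$ monomials of degree at most $L$.

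We have $w_t(g)=1$ if and only if this matrix is scalar, that is, if its off-diagonal entries and the differences of its consecutive diagonal entries vanish. So the set $\{t\in Z:w_t(g)\neq1\}$ is determined by the pattern of $N\leq n^2dk^2$ polynomials, to which Lemma~\ref{lem:patterns} applies with $A=2k^L$. Since $r\geq n^2/d^2$, we have $NL/s\leq10d^4$, and so
\[
\binom{NL+s}s\leq\big(e(1+10d^4)\big)^s\leq d^{5s}=\exp(10rk^2\ln d)\leq\exp(10Ccn^2d).
\]
The factor $1+N\log_2A$ and the number of values of $k$ are bounded by a fixed power of $n$. In total there are at most $\exp(11Ccn^2d)=\exp(\varepsilon n^2d/20)$ sets.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:global}}

Lemma~\ref{lem:traces} only counts patterns on sparse sets of triples. This is enough, thanks to the double sampling argument of Vapnik and Chervonenkis~\cite{VC}, in the form used by Haussler and Welzl~\cite{HW}.

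\begin{proof}[Proof of Proposition~\ref{prop:global}]
Let $Y'$ and $Y''$ be independent copies of $Y_q$. Their union contains each triple independently with probability at most $2q=d/n$, and a cocycle on a complex is a cocycle on each of its subcomplexes. So it suffices to prove the statement for $Y'\cup Y''$.

We condition on $Y'$, and assume that it satisfies the conclusion of Lemma~\ref{lem:words}. Let $c$ be as in Lemma~\ref{lem:traces}. Let $\cF$ be the family of those sets $\{t\in\cT':w_t(g)\neq1\}$, with $G$ a $(c,d)$-small group and $g\in G^r$, that have at least $\varepsilon n^3/2$ elements. Suppose that a cocycle on $Y'\cup Y''$ with values in a $(c,d)$-small group has more than $\varepsilon n^3$ curved triples. By~\eqref{eq:words}, its curved triples in $\cT'$ form a member of $\cF$ that is disjoint from $Y''$. It remains to show that the event
\[
E=\{\text{some member of $\cF$ is disjoint from }Y''\}
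\]
has probability $o(1)$, uniformly in $Y'$.

We generate $Y''\cap\cT'$ in two stages. Let $Z$ contain each element of $\cT'$ independently with probability $2q$, and keep each element of $Z$ independently with probability $1/2$. Set $m=\varepsilon n^2d/8$, and let $E'$ be the event that some $S\in\cF$ satisfies $S\cap Y''=\emptyset$ and $|S\cap Z|\geq m$.

On $E$, choose a member $S$ of $\cF$ disjoint from $Y''$, as a function of $Y''$ only. Given $Y''$, the elements of $S$ belong to $Z$ independently, with probability $q/(1-q)$. So $|S\cap Z|$ is binomial with mean at least $2m$, and it is at least $m$ with probability at least $1/2$. Hence $\bbP(E)\leq2\bbP(E')$.

Now condition on $Z$ instead. Its size is binomial with mean at most $n^2d/6$, so w.h.p.\ $|Z|\leq n^2d$. In that case Lemma~\ref{lem:traces} bounds the number of sets $S\cap Z$. Each of them that has at least $m$ elements is disjoint from $Y''$ with probability at most $2^{-m}$. Since $(\ln2)/8>1/20$, we get
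\[
\bbP(E')\leq o(1)+\exp(\varepsilon n^2d/20)\,2^{-\varepsilon n^2d/8}=o(1).\qedhere
\]
\end{proof}

\section{Cocycles with few curved triples}\label{s:local}

\subsection{Expansion of the links}

In this subsection and the next one, degrees and links refer to $Y_{p_0}$, and $d=np_0=1.9\ln n$.

\begin{lemma}\label{lem:links}
There is $\eta\in(0,1)$ such that w.h.p.\ the following statements hold, for every vertex $v$ and every $S\subseteq[n]\setminus\{v\}$.
\begin{enumerate}
\item Every edge has degree at most $5d$, and no two edges of degree less than $d/100$ share a vertex. In particular, $\vol_v(S)\geq d|S|/200$ if $|S|\geq2$.
\item If $|S|\leq\eta n$, then $e_v(S)\leq\vol_v(S)/400$.
\item If $|S|\leq(n-1)/2$, then $\vol_v(S)\leq30\,\partial_v(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Chernoff bounds for a binomial variable $X$ of mean $\mu$: we have $\bbP(X\geq x)\leq(e\mu/x)^x$ for $x>0$, $\bbP(X\leq x)\leq e^{-\mu}(e\mu/x)^x$ for $0<x\leq\mu$, and $\bbP(X\leq\mu/2)\leq e^{-\mu/8}$.
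\begin{enumerate}
\item A given edge has degree more than $5d$ with probability at most $(e/5)^{5d}\leq n^{-5}$. Consider now two edges $xy$ and $xz$. If we ignore the triple $xyz$, their degrees are independent binomial variables with mean $(n-3)p_0=d-o(1)$. Each is less than $d/100$ with probability at most
\[
e^{-d+o(1)}(100e)^{d/100}\leq n^{-7/4}.
\]
There are fewer than $n^3$ such pairs of edges, so a union bound applies. The last assertion follows from $\vol_v(S)\geq(|S|-1)d/100$.

\item Let $\beta=1/80000$ and $\eta=\min\{(2\beta/e)^2,e^{-5/\beta}\}$. Fix $v$ and $1\leq s\leq\eta n$, and note that $es/(2\beta n)\leq(s/n)^{1/2}$. The probability that some set $S$ of size $s$ has $e_v(S)\geq\beta ds$ is at most
\[
\Big(\frac{en}s\Big)^s\Big(\frac{es}{2\beta n}\Big)^{\beta ds}
\leq\Big(e\,(s/n)^{\beta d/2-1}\Big)^s
\leq\Big(e\,\eta^{\beta d/2-1}\Big)^s\leq n^{-4s}.
\]
The sum over $v$ and $s$ is $o(1)$. So w.h.p.\ $e_v(S)\leq\beta d|S|$ whenever $|S|\leq\eta n$. Together with (a), this proves (b) for $|S|\geq2$. If $|S|\leq1$, then $e_v(S)=0$.

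\item If $|S|\leq\eta n$, then (b) gives $\partial_v(S)=\vol_v(S)-2e_v(S)\geq\vol_v(S)/2$. If $\eta n<|S|\leq(n-1)/2$, then $\partial_v(S)$ is binomial with mean at least $d|S|/3$, so it is less than $d|S|/6$ with probability at most $e^{-\eta nd/24}$. There are at most $n2^n$ pairs $(v,S)$. Hence w.h.p.\ all these sets satisfy $\vol_v(S)\leq5d|S|\leq30\,\partial_v(S)$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}

The rest of the argument is deterministic. We take a representative with minimal support and separate heavy vertices from light ones. This scheme comes from the work of Kaufman, Kazhdan and Lubotzky~\cite{KKL} and of Evra and Kaufman~\cite{EK} on cosystolic expansion. Versions for arbitrary groups appear in~\cite{KM,DD}.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Assume that the conclusions of Lemma~\ref{lem:links} hold, and set $\varepsilon=10^{-6}\eta^2$. Let $\phi$ be a cocycle on $Y\supseteq Y_{p_0}$ with at most $\varepsilon n^3$ curved triples. Replacing $\phi$ by an equivalent cocycle, we assume that its support $H$ is as small as possible. Some vertex $o$ lies in at most $3\varepsilon n^2$ curved triples, so~\eqref{eq:gauge} shows that $|H|\leq3\varepsilon n^2$.

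For each vertex $v$, let $S_v=\{x:vx\in H\}$. Call $v$ \emph{heavy} if $|S_v|>\eta n$, and \emph{light} otherwise. There are at most $6\varepsilon n/\eta$ heavy vertices. We will show that the quantity
\[
W=\sum_v\vol_v(S_v)=2\sum_{xy\in H}\deg(xy)
\]
is zero.

A \emph{hinge} of a triangle of $Y_{p_0}$ is a vertex of this triangle at which both of its edges belong to $H$. The number of triangles with hinge $v$ is $e_v(S_v)$. Let $M$ be the number of triangles of $Y_{p_0}$ that have a light hinge. By Lemma~\ref{lem:links} (b),
\begin{equation}\label{eq:light}
M\leq\sum_{v\text{ light}}e_v(S_v)\leq W/400.
\end{equation}
A flat triple cannot have exactly one edge in $H$. So every triangle with an edge in $H$ has a hinge. Each such triangle contributes at most $6$ to $W$, and therefore
\begin{equation}\label{eq:total}
W\leq6M+6\sum_{v\text{ heavy}}e_v(S_v)\leq6M+3\sum_{v\text{ heavy}}\vol_v(S_v).
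\end{equation}

Fix a heavy vertex $v$, and give each $x\neq v$ the colour $\phi(vx)$. No colour class is larger than the class of the colour $1$. Indeed, if the class of $\gamma$ were larger, then replacing each $\phi(vx)$ by $\gamma^{-1}\phi(vx)$ would give an equivalent cocycle with a smaller support. Thus $S_v$ is a disjoint union of colour classes of size at most $(n-1)/2$. Applying Lemma~\ref{lem:links} (c) to each of them, we find that at least $\vol_v(S_v)/60$ edges of the link of $v$ have ends of different colours. By Lemma~\ref{lem:links} (a), the number of edges of this link with a heavy end is at most
\[
5d\cdot\frac{6\varepsilon n}\eta\leq\frac1{120}\cdot\frac{d\eta n}{200}\leq\frac{\vol_v(S_v)}{120}.
\]
So there are at least $\vol_v(S_v)/120$ triangles $vxy$ in which $x$ and $y$ are light and have different colours.

In such a triangle, $\phi(xy)=\phi(vx)^{-1}\phi(vy)\neq1$, and at least one of the edges $vx$, $vy$ is in $H$. Hence $x$ or $y$ is a light hinge. Moreover $v$ is the only heavy vertex of the triangle, so different heavy vertices give different triangles. It follows that
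\begin{equation}\label{eq:heavy}
\sum_{v\text{ heavy}}\vol_v(S_v)\leq120M.
\end{equation}
Combining \eqref{eq:light}, \eqref{eq:total} and \eqref{eq:heavy}, we get $W\leq366M\leq\frac{366}{400}W$, so $W=0$.

All the edges of $H$ are therefore uncovered in $Y_{p_0}$, and by Lemma~\ref{lem:links} (a) no two of them share a vertex. A triangle of $Y$ containing an edge of $H$ would then contain exactly one, and would be curved. So the edges of $H$ are uncovered in $Y$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:dense} and of Corollary~\ref{cor:main}}

Let $\varepsilon$ be given by Proposition~\ref{prop:local}, and let $c$ be given by Proposition~\ref{prop:global} for this value of $\varepsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=np_0$. By~\eqref{eq:tau}, w.h.p.\ $Y_{p_0}\subseteq Y_\tau$, and w.h.p.\ $Y_{p_0}$ satisfies the conclusions of both propositions. Let $\rho$ be a homomorphism from $\pi_1(Y_\tau)$ to a $(c,d)$-small group, and let $\phi$ be its cocycle. Since $\phi$ is a cocycle on $Y_{p_0}$, it has at most $\varepsilon n^3$ curved triples by Proposition~\ref{prop:global}. Since $Y_\tau$ has no uncovered edge, Proposition~\ref{prop:local} shows that $\phi$ is equivalent to the constant cochain $1$. So $\phi$ has no curved triple, and $\rho$ is trivial.

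Every non-trivial finite group maps onto a simple group of no larger order, which gives (a). For (b), the inequality $k^2\ln\ln n\leq c\ln^3n$ implies $k^2\ln d\leq2c\ln^3n\leq cd^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
If $d>n^{2/3}$, then w.h.p.\ $\pi_1(Y_p)$ is trivial by~\cite{BHK}. Otherwise Proposition~\ref{prop:global} applies to $Y_p$. Moreover $Y_p\supseteq Y_{p_0}$, and by~\eqref{eq:tau} w.h.p.\ $Y_p$ has no uncovered edge. As in the previous proof, every homomorphism from $\pi_1(Y_p)$ to a $(c,d)$-small group is trivial, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Assume the conclusions of Theorem~\ref{thm:main}, and write $\Gamma=\pi_1(Y_\tau)$. A connected cover of degree $m\geq2$ gives a non-trivial quotient of $\Gamma$ of order at most $m!\leq e^{m\ln m}$. This proves the first assertion.

For any field $F$, the group $\GL_k(F)$ embeds in $\PGL_{k+1}(F)$, so $\Gamma$ has no non-trivial homomorphism to $\GL_k(F)$. Taking $k=1$ and $F=\bbC$, we see that $\Gamma$ is perfect. Now let $\rho:\Gamma\to\GL_k(R)$ be a homomorphism. Since $\Gamma$ is finitely generated, we may assume that $R$ is a finitely generated ring, hence Noetherian. For each maximal ideal $\mathfrak m$, the reduction of $\rho$ modulo $\mathfrak m$ is trivial. The kernel of $\GL_k(R/\mathfrak m^j)\to\GL_k(R/\mathfrak m)$ is nilpotent and $\Gamma$ is perfect, so $\rho$ is trivial modulo $\mathfrak m^j$ for every $j\geq1$. By Krull's intersection theorem, the intersection of the ideals $\mathfrak m^j$ over all $\mathfrak m$ and $j$ is zero. Hence $\rho$ is trivial.
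\end{proof}

\end{document}
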